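# Common tangents to convex bodies by straightening support functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the common outer tangent hyperplanes of $m\le d$ strongly separated convex bodies in $\mathbb R^d$ form a topological $(d-m)$-sphere. No smoothness or strict convexity is assumed. We show that one positively homogeneous change of variables makes all the support functions linear. The proof uses only mollification, the inverse function theorem and the flow of a smooth vector field.

## 1. Introduction

A *convex body* is a compact convex set with nonempty interior. Convex bodies $K_1,\dots,K_m\subset\mathbb R^d$ are *strongly separated* if, for every $I\subseteq\{1,\dots,m\}$, some affine function is positive on the $K_i$ with $i\in I$ and negative on the others. A hyperplane is *tangent* to a body if it meets the body and has it on one side. We topologize hyperplanes by identifying $\{p:\langle u,p\rangle=t\}$ with $[u:t]\in\mathbb{RP}^d$.

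**Theorem 1.** *Let $K_1,\dots,K_m\subset\mathbb R^d$ be strongly separated convex bodies, where $1\le m\le d$. The space $\mathcal T$ of hyperplanes that are tangent to every $K_i$ and have all the $K_i$ on the same side is homeomorphic to $\mathbb S^{d-m}$.*

### Previous results

The case $m=d$ goes back to Bisztriczky [2]. Other proofs of that case were given by Cappell, Goodman, Pach, Pollack, Sharir and Wenger [3] and, using Kakutani's fixed point theorem, by Lewis, von Hohenbalken and Klee [6]. Bárány, Hubard and Jerónimo [1] extended it to hyperplanes that cut off prescribed volumes. For general $m$, Cappell et al. [3] proved Theorem 1 for strictly convex bodies.

For arbitrary convex bodies, Theorem 1 is the main theorem of Castillo, Doolittle and Samper [4]. Theirs is the only earlier argument I know in this generality. It passes to the polar of the convex hull, develops a theory of visible regions and their witness points, and removes one body at a time by a generic central projection. The projections are controlled by the theorem of Ewald, Larman and Rogers [5] on segments in the boundary of a convex body.

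### What is new

We deduce Theorem 1 from a stronger statement. Call a map $F$ *homogeneous* if $F(tx)=tF(x)$ for all $t\ge0$.

**Theorem 2.** *Let $C_1,\dots,C_m\subset\mathbb R^n$ be nonempty compact convex sets such that any points $a_1\in C_1,\dots,a_m\in C_m$ are linearly independent. Put*
$$h_i(x)=\max_{a\in C_i}\langle a,x\rangle,\qquad h=(h_1,\dots,h_m).$$
*Then there is a homogeneous homeomorphism $\phi$ of $\mathbb R^n$ such that $h\circ\phi:\mathbb R^n\to\mathbb R^m$ is linear and surjective.*

To my knowledge, Theorem 2 and its proof are new. The proof consists of two lemmas of calculus. It needs no polarity, visibility, projective transformations, genericity, or results on the boundary structure of convex bodies. It also avoids a gap in the inductive step of the arXiv version of [4]. Section 4, which is not needed for the proof, gives three polytopes for which that step fails.

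The idea is as follows. Cutting the $C_i$ into small pieces covers $\mathbb R^n$ by finitely many closed cones, on each of which $h$ agrees with an almost linear map. We start from a linear map and make it agree with $h$ on one more cone at a time, keeping it smooth elsewhere. Each step is achieved by a change of variables.

The individual tools are classical. Lemma 3 uses Moser's path method [7]. Mollification with a variable radius is a standard device, and smooth functions with a prescribed zero set go back to Whitney [8]. The passage to $\mathbb R^{d+1}$ and the sign change in Section 2 also appear in [4].

## 2. Theorem 2 implies Theorem 1

Put $n=d+1$ and $C_i=K_i\times\{-1\}$. Suppose that $\sum\lambda_i(p_i,-1)=0$ with $p_i\in K_i$. Then $\sum\lambda_if(p_i)=0$ for every affine function $f$. Choose $f$ positive on the $K_i$ with $\lambda_i>0$ and negative on the others. Every term is then nonnegative, so every $\lambda_i$ is zero. Thus Theorem 2 applies.

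Here $h_i(u,t)=\max_{p\in K_i}\langle u,p\rangle-t$. Let $Z$ be the set of unit vectors in $h^{-1}(0)$. A unit vector $(u,t)$ lies in $Z$ exactly when $u\neq0$ and the hyperplane $\langle u,p\rangle=t$ is tangent to every $K_i$, with $K_i$ on the side $\langle u,p\rangle\le t$. So $(u,t)\mapsto[u:t]$ maps $Z$ continuously onto $\mathcal T$. It is injective, because if both $\pm(u,t)$ were in $Z$, then $K_1$ would lie in a hyperplane. Since $Z$ is compact, $Z$ is homeomorphic to $\mathcal T$.

Let $A=h\circ\phi$ be the linear map given by Theorem 2. Then $\ker A$ has dimension $d+1-m$, and $\phi(\ker A)=h^{-1}(0)$. By homogeneity, $x\mapsto\phi(x)/|\phi(x)|$ is a homeomorphism from the unit sphere of $\ker A$ onto $Z$, with inverse $y\mapsto\phi^{-1}(y)/|\phi^{-1}(y)|$. ∎

*Remark.* Replacing some of the $C_i$ by $-C_i$ preserves independence. So the common tangents that split the bodies into any two prescribed groups also form a $(d-m)$-sphere. For $m=d$, the $2^{d-1}$ splittings give Bisztriczky's count of $2^d$ common tangents.

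## 3. Proof of Theorem 2

Norms are Euclidean, "smooth" means $C^\infty$, and $\operatorname{Lip}$ denotes the Lipschitz constant. A *cone* is a nonempty closed set $S\subseteq\mathbb R^n$ with $tS\subseteq S$ for all $t\ge0$. It need not be convex. Two maps $F,G:\mathbb R^n\to\mathbb R^m$ are *equivalent* if $F=G\circ\phi$ for some homogeneous homeomorphism $\phi$. This is an equivalence relation.

### 3.1. Models

By compactness, there is $\eta>0$ such that every $m\times n$ matrix whose $i$th row is at distance at most $\eta$ from $C_i$, for each $i$, has rank $m$. These matrices form a compact convex set $\mathcal A$. The right inverse $A^+=A^{\mathsf T}(AA^{\mathsf T})^{-1}$ depends smoothly on $A$. Put
$$L=\max_{A\in\mathcal A}\|A^+\|,\qquad R=\max\{|a|:a\in C_1\cup\dots\cup C_m\}.$$

Say that a homogeneous map $F:\mathbb R^n\to\mathbb R^m$ *has error $s$* if
$$F_i(x)-F_i(y)\le h_i(x-y)+s|x-y|\qquad\text{for all }i,x,y.$$
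The map $h$ has error $0$. Averages and componentwise maxima of maps with error $s$ again have error $s$.

A map $F$ with error $\eta$ is Lipschitz, and $DF(x)\in\mathcal A$ wherever the derivative exists. Indeed, $\langle\nabla F_i(x),w\rangle\le h_i(w)+\eta|w|$ for all $w$, and the right side is the support function of the closed $\eta$-neighbourhood of $C_i$.

**Definition.** For a cone $S$, an *$S$-model* is a homogeneous map with error $\eta$ that equals $h$ on $S$ and is smooth outside $S$.

Any linear map whose $i$th row lies in $C_i$, for each $i$, is a $\{0\}$-model. The only $\mathbb R^n$-model is $h$. We must show that these two maps are equivalent.

**Lemma 3.** *Any two $S$-models $F$ and $G$ are equivalent.*

*Proof.* Let $U=\mathbb R^n\setminus S$ and $r(x)=\operatorname{dist}(x,S)$. For $0\le t\le1$ put $P_t=(1-t)F+tG$. On $U$ we have $DP_t\in\mathcal A$, so
$$V_t(x)=(DP_t(x))^+\,\bigl(F(x)-G(x)\bigr)$$
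is a smooth time-dependent vector field on $U$. It satisfies $V_t(\lambda x)=\lambda V_t(x)$ for $\lambda>0$. Since $F-G$ is Lipschitz and vanishes on $S$, there is a constant $c$ with $|V_t(x)|\le c\,r(x)$.

By Gronwall's inequality, $r$ changes by a factor between $e^{-c}$ and $e^c$ along a trajectory, forwards or backwards in time. A trajectory through $x$ therefore has speed at most $ce^cr(x)$ and stays in a compact subset of $U$. Hence it exists for all $t\in[0,1]$.

The flow from time $0$ to time $1$ is thus a diffeomorphism $\phi$ of $U$. It commutes with positive dilations, and $|\phi^{\pm1}(x)-x|\le ce^cr(x)$. Extending it by the identity on $S$ gives a homogeneous homeomorphism of $\mathbb R^n$. Along a trajectory,
$$\frac{d}{dt}P_t(x(t))=(G-F)+DP_t\,V_t=0.$$
So $G\circ\phi=F$ on $U$. This also holds on $S$, where $F=G$. ∎

### 3.2. Two standard tools

**Maps close to the identity.** Let $\alpha,\beta,\psi:\mathbb R^n\to\mathbb R^n$ be homogeneous.

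**(a)** If $\alpha-\mathrm{id}$ and $\beta-\mathrm{id}$ are $\theta$-Lipschitz with $\theta\le\frac13$, then $\alpha$ and $\beta$ are homeomorphisms, by the contraction principle. Each is a local diffeomorphism wherever it is smooth. The map $\psi=\beta^{-1}\circ\alpha$ has $\operatorname{Lip}\psi\le\frac{1+\theta}{1-\theta}\le2$. Since $\psi-\mathrm{id}=(\alpha-\mathrm{id})-(\beta-\mathrm{id})\circ\psi$, it follows that $\operatorname{Lip}(\psi-\mathrm{id})\le3\theta$.

**(b)** If $F$ has error $s$ and $\operatorname{Lip}(\psi-\mathrm{id})\le\tau\le1$, then $F\circ\psi$ has error $2s+R\tau$. This holds because $h_i(\psi(x)-\psi(y))\le h_i(x-y)+R\tau|x-y|$ and $\operatorname{Lip}\psi\le2$.

Now fix $\varepsilon\in(0,1]$ so small that
$$\theta:=2\sqrt m\,L\varepsilon\le\tfrac13\qquad\text{and}\qquad 2(2+R)\varepsilon+3R\theta\le\eta.\tag{1}$$

**Smoothing outside a cone.** For each cone $S$, choose a homogeneous $\varepsilon$-Lipschitz function $\delta_S\ge0$ that vanishes exactly on $S$ and is smooth outside $S$. To construct one, take a smooth function $b\ge0$ on $\mathbb S^{n-1}$ with zero set $S\cap\mathbb S^{n-1}$, namely a countable sum of bump functions with sufficiently small coefficients. The function $|x|\,b(x/|x|)$ has bounded gradient, so a small positive multiple of it works.

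Fix a smooth even probability density $\rho$ supported in the unit ball. For a homogeneous Lipschitz map $F:\mathbb R^n\to\mathbb R^m$, put
$$M_SF(x)=\int F\bigl(x+\delta_S(x)z\bigr)\,\rho(z)\,dz.$$
The operator $M_S$ is linear, preserves homogeneity and fixes linear maps. It has three further properties.

**(c)** $M_SF$ equals $F$ on $S$. It is smooth outside $S$, where it equals $\delta_S(x)^{-n}\int F(y)\,\rho\bigl((y-x)/\delta_S(x)\bigr)\,dy$.

**(d)** $\operatorname{Lip}(M_SF)\le2\operatorname{Lip}F$. If $F$ has error $s$, then $M_SF$ has error $2s+R\varepsilon$. To see this, apply (b) to the $2$-Lipschitz maps $x\mapsto x+\delta_S(x)z$ and average over $z$.

**(e)** If $F=G$ near a point $p\in S$, then $M_SF=M_SG$ near $p$, because $\delta_S(x)\to0$ as $x\to p$.

### 3.3. Enlarging the cone

**Lemma 4.** *Let $D_i\subseteq C_i$ be nonempty compact sets of diameter at most $\varepsilon$. Put $g_i(x)=\max_{a\in D_i}\langle a,x\rangle$ and $g=(g_1,\dots,g_m)$, and let $E$ be the cone $\{x:g(x)=h(x)\}$. Then for every cone $S$, some $S$-model is equivalent to some $(S\cup E)$-model.*

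*Proof.* Write $S'=S\cup E$.

*Step 1: an $S'$-model.* Define $H$ by
$$H_i=\max(g_i,\;h_i-\delta_S).$$
The map $g$ has error $0$, since $g_i(x)-g_i(y)\le g_i(x-y)\le h_i(x-y)$. So $H$ has error $\varepsilon$. Since $g_i\le h_i$ and $\delta_S\ge0$, we have $H=h$ on both $S$ and $E$. At a point of $E\setminus S$ we have $g_i>h_i-\delta_S$ for all $i$, so $H=g$ near that point.

Put $F=M_{S'}H$. By (d), $F$ has error $(2+R)\varepsilon$. By (c) and (1), it is an $S'$-model. By (e),
$$F=M_{S'}g\quad\text{near every point of }E\setminus S.\tag{2}$$

*Step 2: a change of variables.* Choose $a_i\in D_i$, and let $A\in\mathcal A$ have rows $a_i$. Each function $g_i(x)-\langle a_i,x\rangle=\max_{a\in D_i}\langle a-a_i,x\rangle$ is $\varepsilon$-Lipschitz, so $\operatorname{Lip}(g-A)\le\sqrt m\,\varepsilon$. Put
$$\alpha=\mathrm{id}+A^+M_S(g-A),\qquad \beta=\mathrm{id}+A^+M_{S'}(g-A).$$
By (d), both $\alpha-\mathrm{id}$ and $\beta-\mathrm{id}$ are $\theta$-Lipschitz. By (a), $\psi=\beta^{-1}\circ\alpha$ is a homogeneous homeomorphism with $\operatorname{Lip}(\psi-\mathrm{id})\le3\theta$. It fixes $S$ pointwise, because $\alpha=\beta$ on $S$. Moreover, $A\alpha=M_Sg$ and $A\beta=M_{S'}g$, so
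$$(M_{S'}g)\circ\psi=M_Sg.\tag{3}$$

*Step 3: $F\circ\psi$ is an $S$-model.* This map equals $h$ on $S$, and it has error $\eta$ by (b) and (1). It remains to check that it is smooth near each $x\notin S$. Since $\psi$ is injective and fixes $S$ pointwise, $\psi(x)\notin S$. There are two cases.

- If $\psi(x)\in E$, then (2) and (3) give $F\circ\psi=M_Sg$ near $x$. This map is smooth by (c).
- If $\psi(x)\notin E$, then $\psi(x)\notin S'$. So $\alpha$ is smooth near $x$, while $\beta$ and $F$ are smooth near $\psi(x)$. By (a), $F\circ\beta^{-1}\circ\alpha$ is smooth near $x$.

Thus the $S$-model $F\circ\psi$ is equivalent to the $S'$-model $F$. ∎

### 3.4. End of the proof

Cover each $C_i$ by finitely many nonempty compact subsets of diameter at most $\varepsilon$. There are finitely many ways to choose one piece $D_i$ for every $i$. Let $E_1,\dots,E_N$ be the corresponding cones from Lemma 4. They cover $\mathbb R^n$: given $x$, choose each $D_i$ to contain a point at which $\langle\,\cdot\,,x\rangle$ attains its maximum on $C_i$.

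Put $S_0=\{0\}$ and $S_k=S_{k-1}\cup E_k$, so that $S_N=\mathbb R^n$. By Lemma 4, for each $k$ some $S_{k-1}$-model is equivalent to some $S_k$-model. By Lemma 3, all models for the same cone are equivalent. Hence the $S_N$-model $h$ is equivalent to every $S_0$-model. In particular, it is equivalent to a linear map with rows $a_i\in C_i$, and such a map is surjective. This proves Theorem 2, and with it Theorem 1. ∎

## 4. Comparison with the projection argument

This section explains why we did not try to shorten the induction of [4].

That argument colours the boundary of the polar $Q$ of $K=\operatorname{conv}\bigcup K_i$ according to the bodies $K_i$. The colouring is called *proper* if, in particular, the union of any nonempty proper set of colours is exactly the region visible from some point, or the complementary region. The inductive step (the proof of Proposition 3.7 in the arXiv version) projects $Q$ from a generic point that sees exactly colour $m$. It asserts that the induced colouring of the image $Q'$ is again proper. It argues that the required colours are visible from a suitable point, but does not check that the other colours are invisible from it. The assertion fails in the following example, for every choice of the centre of projection.

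Let $\gamma(t)=(\cos t,\sin t,\cos2t,\sin2t)$. For $j=1,2,3$, let $X_j$ consist of the six points $\gamma(t)$ with
$$t\equiv \frac{j\pi}3\quad\text{or}\quad t\equiv\frac{j\pi}3\pm\frac\pi{12}\pmod\pi,$$
and put $K_j=\operatorname{conv}X_j\subset\mathbb R^4$. Affine functions restrict on $\gamma$ to the trigonometric polynomials of degree at most $2$. The following facts hold.

- Each $K_j$ has nonempty interior, since a nonzero polynomial of this kind has at most four zeros in a period.
- The family is strongly separated, since $\cos(2t-2j\pi/3)-\frac12$ is positive on $X_j$ and negative on the other two sets.
- Any two of the eighteen points span an edge of $K$, as the polynomial $(1-\cos(t-t_1))(1-\cos(t-t_2))$ shows.
- The origin lies in the convex hull of any two of the $X_j$. Indeed, it is the barycentre of the four points $\gamma(\pm\pi/4),\gamma(\pm3\pi/4)\in X_1\cup X_2$, and $t\mapsto t+\pi/3$ induces a linear map that permutes the $X_j$ cyclically.

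Under polarity, the centre of projection becomes an affine function $v$ that is positive on $X_3$ and negative on $X_1\cup X_2$. The facets of $Q'$ of colour $j\in\{1,2\}$ correspond to the points
$$[p,q]\cap\{v=0\},\qquad p\in X_j,\ q\in X_3.$$
If the colouring of $Q'$ were proper, some affine function $w$ would be positive at all these points for $j=1$ and negative at all of them for $j=2$.

Put $f=w/v$ on the eighteen points. The sign of $w$ at $[p,q]\cap\{v=0\}$ is the sign of $f(q)-f(p)$. So there would be numbers $s<s'$ with
$$f(X_1)<s<f(X_3)<s'<f(X_2).$$
The three affine functions
$$w-sv,\qquad s'v-w,\qquad (s-s')v$$
would then be positive on $X_1\cup X_3$, on $X_2\cup X_3$ and on $X_1\cup X_2$, respectively. All three would be positive at the origin. But their sum is zero, a contradiction.

The example concerns the method of [4], not its main theorem, which is proved in full above. The paper [4] also derives from the same induction that, for polytopes, $\mathcal T$ is combinatorially the boundary of a polytope. We make no claim about that separate statement.
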